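\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Yc}{\mathcal{Y}}
\DeclareMathOperator{\E}{E}
\let\P\relax
\DeclareMathOperator{\P}{P}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Rate-Cost Theorem for Compression with Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhao, Chia and Weissman found the least rate at which a state sequence, once modified by cost-constrained actions, can be described losslessly to a decoder with side information. We give a short, self-contained proof of their theorem. Achievability follows from the law of a minimum of exponential random variables and the expected size of a list. It needs no typical sets and no covering, packing, Markov or matching lemma. The converse is a telescoping sum. The same argument settles both the non-causal and the causal case, including the cardinality bounds.
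\end{abstract}

\section{Introduction}
Suppose that an encoder sees a state sequence $S^n$ and chooses actions $A^n$, subject to a cost constraint. A noisy channel turns the states and actions into a sequence $Y^n$. A compressor, which sees only $Y^n$, must describe it to a decoder that holds side information $Z^n$. How few bits suffice? Zhao, Chia and Weissman \cite{ZCW} showed that the optimal rate is the minimum of $I(V;S|Z)+H(Y|V,Z)$ over an auxiliary random variable $V$. As examples, $Y=A$ with no side information gives the rate-distortion theorem, and $Y=S$ gives lossless coding with side information at the decoder.

The difficulty is that the compressor does not know which sequence $V^n$ the action encoder used. The solution in \cite{ZCW} is to bin $Y^n$ directly, and to accept any sequence in the bin that is jointly typical with $Z^n$ and some codeword. Its analysis has three parts. The covering lemma supplies a codeword typical with $S^n$. Conditional typicality extends this to $Z^n$ and $Y^n$. A packing calculation then excludes the other sequences. The first two parts are standard \cite{EGK} and are not written out in \cite{ZCW}.

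We know of no other proof written for this theorem, but later general methods are relevant. Li and El Gamal \cite{LEG} use exponential random variables to draw a codeword with exactly the desired law. Li and Anantharam \cite{LA} build on this with the Poisson matching lemma, which bounds the rank of that codeword at the decoder, conditionally on its having been chosen. Liu and Li \cite{LL} add a refinement lemma for non-unique decoding and derive a coding theorem for general networks. The achievability result of \cite{ZCW} can be obtained from that theorem by decoding $Y^n$ and its description uniquely, and $V^n$ non-uniquely.

In this paper we show that none of these lemmas is needed. We keep the binning of \cite{ZCW} and the sampling rule of \cite{LEG}, and let the decoder compare the weight of each $v^n$ with a fixed multiple of $p(v^n,y^n|z^n)$. This one test takes care of both terms of the rate. The list of sequences that pass it is short because $p(v^n,y^n|z^n)$ sums to one. We never have to condition the codebook on the chosen codeword, or to treat that codeword separately from the others. The idea of listing the samples that lie under a multiple of the receiver's distribution, and then separating them by a hash, goes back to Braverman and Rao \cite{BR}. There the sender hashes a sample that it drew itself. Here one terminal draws $V^n$ and another hashes $Y^n$.

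For the converse we use the auxiliary random variable of \cite{ZCW}, which follows Gelfand and Pinsker \cite{GP}. We telescope as Kramer \cite{Kramer} does, in place of invoking the Csisz\'ar sum identity. A convex hull, in the manner of Witsenhausen and Wyner \cite{WW}, then handles time sharing, the limit in the cost and the cardinality bound together.

Section \ref{sec:def} fixes the model. Section \ref{sec:main} proves the non-causal theorem and then reads off the causal one. Section \ref{sec:end} concludes. Beyond elementary properties of entropy, we use without proof only the weak law of large numbers, Fano's inequality and Carath\'eodory's theorem.

\section{Definitions}\label{sec:def}
All alphabets are finite and logarithms are to base $2$. The pairs $(S_i,Z_i)$ are i.i.d.\ with pmf $p_S(s)p(z|s)$. We discard states of probability zero. Given $(S^n,Z^n,A^n)$, the output $Y^n$ has pmf $\prod_i p(y_i|a_i,s_i)$. The cost $\Lambda(a,s,y)$ is real-valued. An infimum or minimum over an empty set is $+\infty$.

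\subsection{Codes and the rate-cost function}
Put $N=\lfloor 2^{nR}\rfloor$. An $(n,2^{nR})$ code has three deterministic parts:
\begin{itemize}
\item an action encoder $A^n=f_a(S^n)$;
\item a compressor $M=f_c(Y^n)\in[1:N]$;
\item a decoder $\hat Y^n=f_d(M,Z^n)$.
\end{itemize}
Write $\Lambda_n=\frac1n\sum_i\Lambda(A_i,S_i,Y_i)$. We call $(R,B)$ achievable if some sequence of such codes has $\P(\hat Y^n\ne Y^n)\to0$ and $\limsup_n\E\Lambda_n\le B$. The infimum of these rates $R$ is denoted by $R(B)$. In the \emph{causal} case, $A_i$ must be a function of $S^i$.

\subsection{Single-letter strategies}
A \emph{strategy} is a conditional pmf $p(v|s)$ on a finite set $\Vc$, together with a map $f:\Sc\times\Vc\to\Ac$. It defines the joint pmf
\begin{equation}\label{eq:joint}
p_S(s)\,p(z|s)\,p(v|s)\,1_{\{a=f(s,v)\}}\,p(y|a,s).
\end{equation}
Its \emph{cost} is $b=\E\Lambda(A,S,Y)$ and its \emph{rate} is $r=I(V;S|Z)+H(Y|V,Z)$. Expanding the mutual information in the two possible ways, and using $H(V|S,Z)=H(V|S)$, gives
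\begin{align}
r&=H(V,Y|Z)-H(V|S),\label{eq:r1}\\
r&=H(S|Z)+H(Y|V,Z)-H(S|V,Z).\label{eq:r2}
\end{align}
We use \eqref{eq:r1} for achievability and \eqref{eq:r2} for the converse.

\section{Lossless case}\label{sec:main}
\subsection{Non-causal state information}
\begin{theorem}[Non-causal rate-cost function \cite{ZCW}]\label{thm:1}
If the action encoder sees all of $S^n$, then
\[
R(B)=\min\; I(V;S|Z)+H(Y|V,Z),
\]
where the minimum is over strategies of cost at most $B$. It suffices to take $|\Vc|\le|\Sc|+1$.
\end{theorem}

\textit{Remark:} This is Theorem 1 of \cite{ZCW}, where the cardinality bound is stated as $|\Sc|+2$.

\subsection*{Proof of achievability for Theorem \ref{thm:1}}
Fix a strategy with cost $b\le B$ and rate $r$, and let $R>r$. The pmfs $p(v^n|s^n)$ and $p(v^n,y^n|z^n)$ below are computed from the $n$-fold product of \eqref{eq:joint}.

\subsection*{Codebook generation}
Draw the following independently of each other and of the source.
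\begin{itemize}
\item For each $v^n\in\Vc^n$, an exponential weight $T(v^n)$ of mean one.
\item For each $y^n\in\Yc^n$, a bin index $\beta(y^n)$, uniform on $[1:N]$.
\end{itemize}

\subsection*{Encoding}
\begin{itemize}
\item The action encoder picks the sequence $V^n$ that attains
\[
W=\min_{v^n:\,p(v^n|S^n)>0}\ \frac{T(v^n)}{p(v^n|S^n)},
\]
with ties broken in a fixed order. It sets $A_i=f(S_i,V_i)$.
\item The compressor sends $M=\beta(Y^n)$.
\end{itemize}

\subsection*{Decoding}
Let $\Lc(z^n)$ be the list of all $y^n$ such that
\begin{equation}\label{eq:test}
T(v^n)\le\frac Nn\,p(v^n,y^n|z^n)\quad\text{for some }v^n.
\end{equation}
The decoder outputs the first member of $\Lc(Z^n)$ in bin $M$, or a fixed sequence if there is none.

\subsection*{Analysis of probability of error and cost}
Probabilities here include the choice of codebook. Condition on $(S^n,Z^n)=(s^n,z^n)$. The ratios $T(v^n)/p(v^n|s^n)$ are independent exponentials whose rates $p(v^n|s^n)$ sum to one. The joint density of $(V^n,W)$ at $(v^n,w)$ is therefore
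\[
p(v^n|s^n)e^{-wp(v^n|s^n)}\!\!\prod_{u^n\ne v^n}\!\!e^{-wp(u^n|s^n)}=p(v^n|s^n)e^{-w}.
\]
So $W$ is exponential with mean one, and the tuples $(Z_i,S_i,V_i,A_i,Y_i)$ are \emph{exactly} i.i.d.\ with pmf \eqref{eq:joint}.

An error requires one of the events
\begin{align*}
\Ec_1&=\{Y^n\notin\Lc(Z^n)\},\\
\Ec_2&=\{\beta(y^n)=\beta(Y^n)\text{ for some }y^n\in\Lc(Z^n)\setminus\{Y^n\}\}.
\end{align*}

For $\Ec_1$, we use $T(V^n)=Wp(V^n|S^n)$ to write
\begin{align*}
&\frac1n\log\frac{T(V^n)}{p(V^n,Y^n|Z^n)}\\
&\qquad=\frac{\log W}{n}+\frac1n\sum_{i=1}^n\log\frac{p(V_i|S_i)}{p(V_i,Y_i|Z_i)}.
\end{align*}
By the weak law of large numbers and \eqref{eq:r1}, this tends to $r$ in probability. Since $\frac1n\log(N/n)\to R>r$, the pair $(V^n,Y^n)$ passes the test \eqref{eq:test} with probability tending to one. Hence $\P(\Ec_1)\to0$.

For $\Ec_2$, the inequality $\P(T(v^n)\le t)\le t$ gives, for each $z^n$ of positive probability,
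\[
\E|\Lc(z^n)|\le\sum_{v^n,y^n}\frac Nn\,p(v^n,y^n|z^n)=\frac Nn.
\]
Now $T$ is independent of $Z^n$. Also $\beta$ is independent of $(T,Z^n,Y^n)$, because the action encoder does not use it. Hence $\P(\Ec_2)\le\E|\Lc(Z^n)|/N\le1/n$.

Finally, let $\varepsilon_n$ and $c_n$ be the probability of error and the expected cost given the codebook. By Jensen's inequality,
\[
\E\bigl[\varepsilon_n+|c_n-b|\bigr]\le\P(\Ec_1)+\P(\Ec_2)+\E|\Lambda_n-b|.
\]
The last term also tends to zero, as $\Lambda_n$ is an average of bounded i.i.d.\ variables of mean $b$. For each $n$, fix a codebook for which $\varepsilon_n+|c_n-b|$ is at most its mean. These deterministic codes achieve $(R,B)$.\hfill$\blacksquare$

\smallskip
\textit{Remark:} The output is i.i.d.\ only after averaging over $T$. The decoder knows $T$, which is why the rate can be less than $H(Y|Z)$.

\subsection*{Proof of converse for Theorem \ref{thm:1}}
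Let $h$ denote the constant $H(S|Z)$ of the source. Given a pmf $\mu$ on $\Sc\times\Ac$ with $S$-marginal $\mu_S$, form the joint pmf
\begin{equation}\label{eq:mu}
\mu(s,a)\,p(z|s)\,p(y|a,s)
\end{equation}
and record the point
\[
x(\mu)=\bigl(\mu_S,\ \E_\mu\Lambda,\ h+H_\mu(Y|Z)-H_\mu(S|Z)\bigr).
\]
Call $\mu$ \emph{deterministic} if $A$ is a function of $S$ under $\mu$. Let $\Cc$ be the convex hull of the points $x(\mu)$ with $\mu$ deterministic. The following single-letter facts are proved in the Appendix.

\begin{lemma}\label{lem:hull}
\begin{enumerate}
\item[(i)] $\Cc$ is compact, and $(p_S,b,r)\in\Cc$ if and only if some strategy has cost $b$ and rate $r$.
\item[(ii)] For every $\mu$, subtracting a suitable nonnegative number from the last coordinate of $x(\mu)$ gives a point of $\Cc$.
\item[(iii)] If strategies of cost at most $B$ exist, then their least rate is attained, with $|\Vc|\le|\Sc|+1$.
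\end{enumerate}
\end{lemma}

Take a sequence of codes achieving $(R,B)$. Fano's inequality gives
\begin{align}
H(Y^n|Z^n)&\le H(M)+H(Y^n|M,Z^n)\notag\\
&\le nR+1+n\P(\hat Y^n\ne Y^n)\log|\Yc|.\label{eq:fano}
\end{align}
We pass from $S^n$ to $Y^n$ one symbol at a time. Put $h_i=H(Y^i,S_{i+1}^n|Z^n)$, so that $h_0=nh$ and $h_n=H(Y^n|Z^n)$. Let $V_i=(Y^{i-1},S_{i+1}^n,Z^{n\setminus i})$, where $Z^{n\setminus i}$ is $Z^n$ without $Z_i$. By the chain rule,
\begin{equation}\label{eq:step}
h_i-h_{i-1}=H(Y_i|V_i,Z_i)-H(S_i|V_i,Z_i).
\end{equation}

The tuple $(S^n,Y^{i-1},Z^{n\setminus i})$ determines $(V_i,S_i,A_i)$. Given this tuple, $(Z_i,Y_i)$ has pmf $p(z|S_i)p(y|A_i,S_i)$. So, given $V_i=v$, the pmf of $(S_i,A_i,Z_i,Y_i)$ has the form \eqref{eq:mu} for some $\mu_{i,v}$. Summing \eqref{eq:step} over $i$ yields
\[
\frac1n\sum_{i,v}\P(V_i=v)\,x(\mu_{i,v})=\Bigl(p_S,\ \E\Lambda_n,\ \tfrac1nH(Y^n|Z^n)\Bigr).
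\]
By Lemma \ref{lem:hull}(ii), convexity and \eqref{eq:fano}, the set $\Cc$ contains a point $(p_S,\E\Lambda_n,r_n)$ with $r_n\le R+o(1)$. By compactness, these points have a subsequential limit $(p_S,b,r)\in\Cc$, and it satisfies $b\le B$ and $r\le R$. By Lemma \ref{lem:hull}(i), some strategy has this cost and rate. This proves the converse. Lemma \ref{lem:hull}(iii) shows that the minimum is attained and gives the cardinality bound.\hfill$\blacksquare$

\smallskip
\textit{Remark:} The compressor enters only through $H(M)\le nR$. Thus, as observed in \cite{ZCW}, giving it $Z^n$ does not lower $R(B)$.

\subsection{Causal state information}
Theorem 2 of \cite{ZCW} needs no new code and no new auxiliary random variable.

\begin{theorem}[Causal rate-cost function \cite{ZCW}]\label{thm:2}
In the causal case, $R(B)=\min H(Y|V,Z)$, where the minimum is over strategies of cost at most $B$ with $p(v|s)=p(v)$. It suffices to take $|\Vc|\le2$.
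\end{theorem}

\textit{Proof of achievability:} Such a strategy has rate $H(Y|V,Z)$. In the code above, $V^n$ now depends on the codebook alone, so the rule $A_i=f(S_i,V_i)$ is causal.

\textit{Proof of converse:} For a causal code, the joint pmf of $(S^n,Z^n,Y^{i-1})$ involves $(s_i,z_i)$ only through the factor $p_S(s_i)p(z_i|s_i)$. Hence $V_i$ is independent of $S_i$, and every $\mu_{i,v}$ has $S$-marginal $p_S$. Restrict all pmfs $\mu$, including those that define $\Cc$, to have this marginal. As the Appendix shows, Lemma \ref{lem:hull} then holds for strategies with $p(v|s)=p(v)$, with $2$ in place of $|\Sc|+1$. The converse above applies unchanged.\hfill$\blacksquare$

\section{Conclusion and future directions}\label{sec:end}
The two halves of the rate-cost theorem come from the two ways of writing the rate. Expression \eqref{eq:r1} is the mean of the log-ratio that the decoder tests. Expression \eqref{eq:r2} accounts for the change in entropy as states are replaced by outputs one at a time. We have not treated lossy reconstruction, for which \cite{ZCW} gives only upper bounds when the state is known non-causally. It would be interesting to see whether a test like \eqref{eq:test} leads to better bounds there.

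\appendix[Proof of Lemma \ref{lem:hull}]
We use Carath\'eodory's theorem in the following form. Every point in the convex hull of a set $K\subset\mathbb{R}^d$ is a convex combination, with positive weights, of affinely independent points of $K$. In particular, the hull is compact if $K$ is.

(i) The deterministic pmfs form a finite union of simplices, one for each map $\Sc\to\Ac$, and $x$ is continuous. So $\Cc$ is compact. Given a strategy, the pmf $\mu_v$ of $(S,A)$ given $V=v$ is deterministic, and \eqref{eq:joint} and \eqref{eq:r2} give $\sum_vp(v)x(\mu_v)=(p_S,b,r)$. Conversely, take a convex combination $\sum_v\lambda_vx(\mu_v)$ with first entry $p_S$, where $A=g_v(S)$ under $\mu_v$. It arises in this way from the strategy
\[
p(v|s)=\lambda_v\,(\mu_v)_S(s)/p_S(s),\qquad f(s,v)=g_v(s).
\]

(ii) We use a random Shannon strategy \cite{Shannon}. Let $(S,Z)$ have pmf $\mu_S(s)p(z|s)$. Independently, draw a map $G:\Sc\to\Ac$ with independent values $G(s)\sim\mu(\cdot|s)$, chosen arbitrarily where $\mu_S(s)=0$. Set $A=G(S)$ and draw $Y$ from the channel. Then $(S,A,Z,Y)$ has pmf \eqref{eq:mu}. Given $G=g$, the pair $(S,A)$ has a deterministic pmf $\mu_g$ with $S$-marginal $\mu_S$. Hence $\Cc$ contains
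\[
\E x(\mu_G)=\bigl(\mu_S,\ \E_\mu\Lambda,\ h+H(Y|Z,G)-H_\mu(S|Z)\bigr),
\]
and $H(Y|Z,G)\le H_\mu(Y|Z)$.

(iii) By compactness, some point $(p_S,b,r)\in\Cc$ minimizes $r$ subject to $b\le B$. Write it as a convex combination, with positive weights, of $k$ affinely independent points $x(\mu_v)$, with each $\mu_v$ deterministic. The triples whose first entry sums to one form an affine space of dimension $|\Sc|+1$, so $k\le|\Sc|+2$. If $k=|\Sc|+2$, the point would be interior to $\Cc$ in that space, and $r$ could be lowered. So $k\le|\Sc|+1$, and the construction in (i) gives a strategy with $|\Vc|=k$.

For the causal case, restrict to $\mu_S=p_S$ throughout. In (i), this says exactly that $V$ is independent of $S$. The construction in (ii) preserves $\mu_S$. In (iii), the first entry is fixed, so the affine space has dimension $2$ and $k\le2$.\hfill$\blacksquare$

\begin{thebibliography}{10}

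\bibitem{ZCW}
L.~Zhao, Y.-K. Chia, and T.~Weissman, ``Compression with actions,'' arXiv:1204.2331, 2012.

\bibitem{EGK}
A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{LEG}
C.~T. Li and A.~El~Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018; arXiv:1701.02827.

\bibitem{LA}
C.~T. Li and V.~Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021; arXiv:1812.03616.

\bibitem{LL}
Y.~Liu and C.~T. Li, ``One-shot coding over general noisy networks,'' arXiv:2402.06021, 2024.

\bibitem{BR}
M.~Braverman and A.~Rao, ``Information equals amortized communication,'' arXiv:1106.3595, 2011.

\bibitem{GP}
S.~I. Gelfand and M.~S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, no.~1, pp. 19--31, 1980.

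\bibitem{Kramer}
G.~Kramer, ``Teaching IT: An identity for the Gelfand-Pinsker converse,'' \emph{IEEE Inf. Theory Soc. Newsletter}, vol.~61, no.~4, 2011.

\bibitem{WW}
H.~S. Witsenhausen and A.~D. Wyner, ``A conditional entropy bound for a pair of discrete random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~5, pp. 493--501, 1975.

\bibitem{Shannon}
C.~E. Shannon, ``Channels with side information at the transmitter,'' \emph{IBM J. Res. Develop.}, vol.~2, no.~4, pp. 289--293, 1958.

\end{thebibliography}

\end{document}
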